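\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CM}{\mathcal M}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{\partial}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\qgr}{{\rm qgr}\,}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Nm}{{\rm Nm}}

\begin{document}

\title{Complex structure on elliptic quantum planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
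\keywords{noncommutative complex geometry, Sklyanin algebra, Dolbeault complex}
\subjclass[2020]{Primary 58B32; 14A22, 16S38, 58B34}

\begin{abstract}
We study a problem of Beggs and Smith in its basic test case: whether the projective plane of a three-dimensional Sklyanin algebra $S$ of infinite order is a noncommutative complex manifold. For every such $S$ we construct a $*$-algebra with a factorisable Dolbeault complex of classical ranks, a positive K\"ahler form, a quantum Levi-Civita connection and a spectral triple, and with the same function field as $S$. Vector bundles on the plane become holomorphic bundles over it, Artin--Zhang cohomology becomes Dolbeault cohomology, and $S$ is recovered from holomorphic maps between line bundles. We then prove that a modification of the plane is unavoidable. No Dolbeault complex realises the plane itself with jet bundles that have the classical numerical invariants and are generated by jets of sections.
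\end{abstract}
\maketitle

\section{Introduction}

A quantum plane usually comes to us as a holomorphic object, an algebra of coordinates, and it is a separate problem to find a real space beneath it carrying operators $\del,\bar\del$. Beggs and Majid \cite{BM} build a factorisable Dolbeault double complex on any braided plane of real type, and show how the Chern construction on such a complex can lead to a quantum Levi-Civita connection. Projective examples come from quantum groups \cite{HK,OB} and torus twists \cite{BS}. The generic noncommutative projective plane \cite{ATV1,BP} is of none of these kinds. It is the {\em elliptic quantum plane} $\qgr S$ of a Sklyanin algebra $S$, whose relations come from an $R$-matrix with spectral parameter and which has no torus to twist by. Beggs and Smith \cite[\S1.3]{BS} ask for the underlying real and complex structure of such varieties, ideally with $\Omega^{p,q}$ projective of the classical ranks.

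Our answer for the elliptic quantum plane is positive up to birational modification and negative without it. The algebra $A$ that we use consists of the invariants, under an involution, of an isospectral deformation of $E\times\PP^1$, where $E$ is the elliptic curve of $S$. The classical quotient has eight singular points, but the deformed action is free. Theorem~\ref{thmA} shows that $A$ is a compact quantum K\"ahler surface with a factorisable Dolbeault complex of classical size. Theorem~\ref{thmB} gives a fully faithful functor from $D^b(\qgr S)$ to complexes of holomorphic bundles over $A$. It takes every vector bundle to a finitely generated projective module of the same rank, and it identifies the function fields. In particular, there are holomorphic line bundles $L_k$ with
\[ \Hom_{\bar\del}(L_i,L_j)=S_{j-i},\]
composition being the product of $S$, and the cohomology of any sheaf on the plane is given by harmonic forms. No reality condition on the parameters is needed.

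One would like to do the same with the plane itself. Theorem~\ref{thmC} shows that no algebra and no Dolbeault complex, factorisable or not, can achieve this if the bundles of 1-jets are to have their classical numerical invariants and be generated by jets of sections. The obstruction is a class in $\Pic^0(E)$, a nonzero multiple of the translation that defines $S$.

Several ingredients are due to others. The realisation by even difference operators goes back to Sklyanin \cite{Skl}, and the description of the function field as a field of invariants to Van den Bergh \cite{VdB,Art}. Rains \cite{Rai} constructs noncommutative rational surfaces from such operators, and our four basic bundles are modelled on line bundles on his Hirzebruch surface $F_1$. The deformation is that of \cite{CL,CD}. That deformation can make an orbifold smooth was shown for the pillow and for cones in \cite{BrS,Brz}. Orlov \cite{Orl} embeds $D^b(\qgr S)$ in the derived category of a commutative fourfold, whereas our target is a surface birational to the plane. As for the noncommutative torus \cite{PS}, our $L_k$ are one-sided modules and $A$ is an algebra of smooth functions, so dimension is measured by the spectral triple. We do not treat singular cubics or higher dimensions.

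Section~\ref{secpre} fixes notation and lists the facts about $S$ that we use. Section~\ref{secdolb} constructs the Dolbeault complex, Section~\ref{sechol} relates its holomorphic bundles to $S$, and Section~\ref{secjet} proves the obstruction.

\section{Preliminaries}\label{secpre}

All algebras and functors are $\C$-linear. A {\em Dolbeault complex} over a $*$-algebra $A$ is a $*$-DGA $\Omega=\oplus\Omega^{p,q}$ generated by $\Omega^{0,0}=A$ and $\extd A$, with $\extd=\del+\bar\del$ and $(\Omega^{p,q})^*=\Omega^{q,p}$. It is {\em factorisable} if the product maps from $\Omega^{p,0}\tens_A\Omega^{0,q}$ and $\Omega^{0,q}\tens_A\Omega^{p,0}$ to $\Omega^{p,q}$ are bijective \cite[Chap.~7]{QRG}.

A {\em holomorphic bundle} is a finitely generated projective right $A$-module $L$ with a flat $\bar\del$-connection. We identify it with the DG module $L\tens_A\Omega^{0,\bullet}$, and write $\mathsf H(\Omega)$ for the homotopy category of right DG modules over $(\Omega^{0,\bullet},\bar\del)$. Thus
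\[ \Ext^q_{\bar\del}(L,L'):=\Hom_{\mathsf H(\Omega)}(L,L'[q])=H^q\big(\Hom_A(L,L'\tens_A\Omega^{0,\bullet})\big).\]
For $q=0$ these are the holomorphic maps, and for $L=A$ this is the Dolbeault cohomology of $L'$. A bounded complex of holomorphic bundles has a totalisation in $\mathsf H(\Omega)$, which is zero if the complex is exact \cite{Blo}.

Let $E$ be a complex elliptic curve. We write $[a]$ for the divisor of $a\in E$ and $\tau_af(x)=f(x+a)$. Fix a line bundle $\CL$ of degree 3 and the translation $\sigma$ by a point $s$ {\em of infinite order}. Define line bundles by $\CN_0=\CO_E$ and $\CN_{k+1}=\CN_k\tens\sigma^{k*}\CL$ for $k\in\Z$. In $\Pic(E)$,
\begin{equation}\label{pic} [\CN_k]=k\lambda+\tbinom k2\delta,\qquad \lambda=[\CL],\quad \delta=3([-s]-[0]),\end{equation}
and $\delta$ has infinite order. The {\em Sklyanin algebra} $S$ is generated by $V=H^0(\CL)$, with relations the kernel of $V\tens V\to H^0(\CN_2)$, $u\tens v\mapsto(\sigma^*u)v$. (The more usual convention replaces $\sigma$ by $\sigma^{-1}$.) Translating $\CL$ does not change $S$.

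The category $\qgr S$ consists of finitely generated graded right modules modulo finite-dimensional ones \cite{AZ}, and $\CO(k)$ is the image of the shifted module $S(k)$. A {\em vector bundle} is the image of a reflexive module. The {\em function field} is the degree zero part of the graded ring of fractions of $S$. We use the following standard facts \cite{ATV1,ATV2,BP,SV,NS}.

(S1) $S$ is a noetherian domain and $\Hom(\CO(i),\CO(j))=S_{j-i}$. There are exact sequences
\begin{equation}\label{kos} 0\to\CO(k-1)\to\CO(k)^3\to\CO(k+1)^3\to\CO(k+2)\to0\end{equation}
in which the entries of each outer map form a basis of $V$. Every vector bundle is both the cokernel of a monomorphism and the kernel of an epimorphism between finite sums of $\CO(k)$'s.

(S2) $\CO(-1)\oplus\CO\oplus\CO(1)$ is a tilting object of $D^b(\qgr S)$. In particular, a class in $K_0$ is determined by its Hilbert polynomial.

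(S3) There is a central $g\in S_3$ with $B=S/gS=\oplus_{k\ge0}H^0(\CN_k)$. Reduction modulo $g$ gives a restriction functor to $E$, exact on vector bundles, taking $\CO(k)$ to $\CN_k$ and $u\in V$ to multiplication by $\sigma^{k*}u$. Let $p_1,p_2:E\times E\to E$ be the projections. Any quotient of $\CO_E\tens B$ by a graded left ideal agrees in large degrees $k$ with $p_{1*}(\CO_Z\tens p_2^*\CN_k)$, for a unique closed subscheme $Z\subseteq E\times E$ (this is \cite{AV} over a noetherian base, see \cite{Kee}).

(S4) $S[g^{-1}]_0$ is simple \cite[Thm.~7.3]{ATV2} and infinite-dimensional. By Kaplansky's theorem on PI rings, it has no nonzero finite-dimensional representation over any extension field of $\C$.

\section{Factorisable Dolbeault complex on a quantum surface}\label{secdolb}

Fix $\eta\in E$ of infinite order, and let $(z_0,z_1)$ be coordinates on $S^3\subset\C^2$. Let $\CA_n$ be the space of smooth functions on $E\times S^3$ with $f(x,\mu z)=\mu^nf(x,z)$ for $|\mu|=1$. These are the sections of $\CO\boxtimes\CO(n)$ on $E\times\PP^1$. Say that $f$ has {\em weight} $w$ if $f(x,\mu z_0,\mu^{-1}z_1)=\mu^wf$. Every $f$ is the rapidly convergent sum of its weight components $f_w$, and
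\begin{equation}\label{star} f\cdot f'=\sum_wf_w\,\tau_{w\eta}f',\qquad f^*=\sum_w\tau_{-w\eta}\overline{f_w}\end{equation}
make $\CA=\oplus_n\CA_n$ a graded $*$-algebra. From now on all products are these deformed ones. The elements $z_i,z_i^*$ commute with each other, and for $f\in C:=C^\infty(E)$ we have
\begin{equation}\label{rel} z_0f=(\tau_\eta f)z_0,\qquad z_1f=(\tau_{-\eta}f)z_1.\end{equation}

The formulae (\ref{star}) also apply to differential forms on $E\times\PP^1$, giving a bigraded $*$-DGA $\tilde\Omega$ over $\tilde A=\CA_0$ with the classical $\del,\bar\del$. The involution
\[ \iota f(x,z_0,z_1)=f(-x,z_1,z_0)\]
reverses both weights and translations, so it is an automorphism of all these structures. We mark its even and odd parts by $\pm$ and define
\[ A=\tilde A^+,\qquad \Omega=\tilde\Omega^+.\]

Put $\xi=z_0\extd z_1-z_1\extd z_0$. The forms $\extd x,\extd\bar x,\xi,\bar\xi$ are odd, translation invariant and of weight zero. Give them degrees $0,0,2,-2$ and let $\Lambda$ be the Grassmann algebra that they generate. Then, as algebras,
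\begin{equation}\label{frame} \tilde\Omega=(\CA\tens\Lambda)_0,\qquad\Omega=(\CA\tens\Lambda)^+_0.\end{equation}

\begin{lemma}\label{lemfree} The $\Z\times\Z_2$-grading $\CA=\oplus\CA_n^\pm$ is strong, and $\Omega^1=A\,\extd A$.\end{lemma}
\proof We first prove $1\in\tilde A^-\tilde A^-$ and $\Omega^1=A\,\extd A$. The function $h=|z_0|^2-|z_1|^2$ is odd and central. By a partition of unity in $h^2$, we may work separately over the regions $h\ne0$ and $|h|<1$. Over the first, $h$ is an odd unit and $\iota$ exchanges the halves $h>0$ and $h<0$, so $\Omega$ is a copy of $\tilde\Omega$ over one half. Here $\tilde\Omega^1=\tilde A\,\extd\tilde A$, because the same holds on $E$ and on $\PP^1$.

Over the second region, $U=z_0\bar z_1/|z_0z_1|$ is unitary, with $Uf=(\tau_{2\eta}f)U$ and $\iota U=U^{-1}$. The odd central forms $\extd x,\extd\bar x,\extd h,U^{-1}\extd U$ are a basis of $\tilde\Omega^1$. Call a function $\chi(x,h)$ {\em thin} if it is supported over a closed subset of $E$ disjoint from its negative. For real thin $\chi\in C$, the odd element $u=(1-\iota)(\chi U^m)$ obeys
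\[ u^*u=(1+\iota)\,\tau_{-2m\eta}\chi^2,\]
because $\chi\,\iota\chi=0$. Every point of $E$ has the form $x+2m\eta$ with $2x\neq0$ and $m\in\{1,2\}$. We can therefore choose finitely many such $u_i$, with $\chi_i$ of small support and $m_i\in\{1,2\}$, for which $\sum u_i^*u_i=1$. This proves the first claim.

For any thin $\chi$, choose a thin $\psi\in C$ equal to 1 near its support. Then
\[ (1+\iota)(\chi\,\extd b)=(\chi+\iota\chi)\,\extd\big(\psi b+\iota(\psi b)\big)\in A\,\extd A\]
for all $b\in\tilde A$. Taking $\chi=\chi_i$ and $b=U^{m_i}$ gives $u_iU^{-1}\extd U\in A\,\extd A$. Now let $y$ be $h$, or a function on $E$ equal to $x$ or $\bar x$ near the support of $\chi_i$. Apply the identity to $\chi_i\,\extd(yU^{m_i})$ and to $\chi_iy\,\extd U^{m_i}$, and subtract. We find $u_i\nu\in A\,\extd A$ for the other three basis forms $\nu$ as well. Hence $\tilde A^-\nu=\sum\tilde A^-u_i^*u_i\nu\subseteq A\,\extd A$, which is the second claim.

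Finally, $z_\pm=z_0\pm z_1\in\CA_1^\pm$ are normal and $z_+z_+^*+z_-z_-^*=2$. Inserting $1\in\tilde A^-\tilde A^-$ between $z_-$ and $z_-^*$ shows that $1\in\CA_1^+\CA_{-1}^+$, and likewise $1\in\CA_{-1}^+\CA_1^+$. So the grading is strong. \endproof

\begin{theorem}\label{thmA} $\Omega$ is a factorisable Dolbeault complex over $A$ with the following properties.
\begin{enumerate}
\item $\Omega^{p,q}$ is a direct sum of $\binom2p\binom2q$ invertible bimodules. The nonzero Hodge numbers are $h^{0,0}=h^{2,2}=1$ and $h^{1,1}=2$.
\item $\omega=\mathrm i(\extd x\wedge\extd\bar x+\xi\wedge\bar\xi)$ is a positive definite K\"ahler form in the sense of \cite{OB}. The Chern connection on $\Omega^{1,0}$ and its conjugate add up to a quantum Levi-Civita connection.
\item $A$ acts faithfully on the $L^2$-completion of $\Omega^{0,\bullet}$, and $\bar\del+\bar\del^\dagger$ defines a $4^+$-summable spectral triple.
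\end{enumerate}
\end{theorem}
\proof By Lemma~\ref{lemfree}, each $\CA_n^\pm$ is an invertible $A$-bimodule, and the product identifies the tensor product over $A$ of two such components with a third. By (\ref{frame}), $\Omega^{p,q}$ has one such summand for each monomial of bidegree $(p,q)$ in $\Lambda$. This gives the ranks, factorisability, and generation by $\Omega^1=A\,\extd A$. As $\bar\del$ is undeformed, the Dolbeault cohomology is the even part of that of $E\times\PP^1$, which proves (1).

The form $\omega$ is real, central and closed, being the classical product K\"ahler form. The Lefschetz and Hodge operators act only on $\Lambda$ in (\ref{frame}). So the Lefschetz maps are bijective, and the hermitian square of $\sum a_I\nu_I$, where $\nu_I$ are the monomials in $\Lambda$, is a positive combination of the $a_Ia_I^*$.

The horizontal derivative $\rm D$ for the Hopf bundle commutes with translations and preserves weights, so it is a $*$-derivation of $\CA$. For each of the four generators $\nu$ of $\Lambda$, put $\nabla(a\nu)={\rm D}a\tens\nu$. This is a $*$-preserving bimodule connection on $\Omega^1$, whose generalised braiding flips the generators. It is torsion free, since $\extd(a\nu)={\rm D}a\wedge\nu$ classically. It kills the central metric
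\[ \extd x\tens\extd\bar x+\extd\bar x\tens\extd x+\xi\tens\bar\xi+\bar\xi\tens\xi.\]
It preserves $\Omega^{1,0}$ and $\Omega^{0,1}$, and its $(0,1)$-part on $\Omega^{1,0}$ is $\bar\del$. It is therefore the doubled Chern connection of \cite{BM}.

For (3), we restrict the classical Dolbeault--Dirac operator of $E\times\PP^1$ to even forms. An element $a$ acts as $\sum a_w\tau_{w\eta}$, where the $\tau_{w\eta}$ are unitaries commuting with this operator and the $C^1$-norms of the $a_w$ are summable. Hence $a$ and its commutator with the operator are bounded. This is a $*$-representation by (\ref{star}), and it is faithful as $a\cdot1=a$. \endproof

Evaluation at a point of $E\times\{z_1=0\}$ is a character of $A$. We define the {\em rank} of a projective module as the dimension of its fibre at these characters.

Let $K=\C(E)$ and let $R=K[z_0,z_1]$ be the skew polynomial ring with relations (\ref{rel}), on which $\iota$ acts. The degree zero part of its graded ring of fractions is $F=K(t;\tau_{2\eta})$, where $t=z_0z_1^{-1}$. This deforms the function field of $E\times\PP^1$, and we call $F^+$ the {\em function field} of $A$.

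\section{Holomorphic bundles and the Sklyanin algebra}\label{sechol}

Given $S$, choose $\eta$ with $2\eta=-3s$ and translate $\CL$ so that $\CL=\CO_E(3[\eta])$. Then
\begin{equation}\label{Npm} \CN_1=\CO_E(3[\eta]),\qquad\CN_{-1}\cong\CO_E(-2[0]-[\eta]).\end{equation}

\subsection{Four basic bundles}

Let $\Gamma_c$ be the smooth sections of $\CO_E(c[0])$, with $\iota$ acting by $f(x)\mapsto f(-x)$. Put
\[ \tilde P(c,n)=\Gamma_c\tens_C\CA_n,\qquad P(c,n)=\tilde P(c,n)^+.\]
The first is the space of sections of $\CO_E(c[0])\boxtimes\CO(n)$, with its classical $\bar\del$. Since the grading is strong, $P(c,n)$ is a holomorphic line bundle over $A$ with $P(c,n)\tens_A\tilde A=\tilde P(c,n)$. We use
\[ P_0=P(-2,0),\quad P_1=P(0,0)=A,\quad P_2=P(1,1),\quad P_3=P(3,1).\]

\begin{lemma}\label{lemP} We have $\Ext^q_{\bar\del}(P_i,P_j)=0$ if $q>0$ or $i>j$. Among these bundles, a holomorphic map $P(c,n)\to P(c',n')$ is left multiplication by an element of $R^+_{n'-n}$. If its value at $z_1=0$ is $bz_0^{n'-n}$, send it to $\tau_{-n'\eta}b$. This defines a functor $r$ to line bundles on $E$, with $rP(c,n)=\CO_E(c[n\eta])$, which is bijective on $\Hom(P_i,P_j)$ for $i\le j$.\end{lemma}
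\proof Since the grading is strong, the Hom complex is the even part of
\[ \Gamma_{c'}\tens_C\CA^{0,\bullet}_{n'-n}\tens_C\Gamma_{-c},\]
where $\CA_m^{0,\bullet}$ is the Dolbeault complex of $\CO\boxtimes\CO(m)$. Apply the Hodge homotopy of $\CO(m)$ along the fibres $\PP^1$. It preserves weights and commutes with functions and translations on $E$, so it is a $C$-bimodule map. It therefore passes to the tensor product, and retracts it onto the part that is harmonic along $\PP^1$. There are three cases.

If $n'-n=-1$, the result is zero.

If $n'=n$, we obtain the even part of $H^*(\CO_E((c'-c)[0]))$. For $c'-c=2$ this is all of $H^0=\langle1,\wp\rangle$. For $c'=c$ it is $\C$, as $\extd\bar x$ is odd. For $c'-c=-2$ it is zero, as $H^1$ is dual to the odd space $\langle\extd x,\wp\,\extd x\rangle$.

If $n'-n=1$, then (\ref{rel}) gives
\[ H^*\big(\CO_E(c'[0]-c[-\eta])\big)z_0\ \oplus\ H^*\big(\CO_E(c'[0]-c[\eta])\big)z_1,\]
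with $\iota$ exchanging the summands. Here $c'>c$, so there is no $H^1$.

Translating by $-n'\eta$ gives the stated description of $r$, which respects composition by (\ref{rel}). \endproof

Let $\mathsf T$ be the homotopy category of bounded complexes of finite sums of the $P_i$, with holomorphic maps. By Lemma~\ref{lemP}, totalisation is a fully faithful functor $\mathsf T\to\mathsf H(\Omega)$, and $r$ extends termwise to $\mathsf T\to D^b(E)$.

The map $e=z_0+z_1$ spans $\Hom(P_1,P_2)$, and $re$ vanishes only at $\eta$. Choose $\beta\in H^0(\CO_E(2[0]+[\eta]))$ with a pole at $\eta$, and let $\ell=z_0\beta+z_1\iota\beta:P_0\to P_2$, so that $r\ell=\beta$. Define objects of $\mathsf T$ by
\[ T_{-1}=\big[P_0\oplus P_1\xrightarrow{(\ell,e)}P_2\big],\qquad T_0=P_1,\qquad T_1=P_3,\]
the first in degrees $0,1$.

\begin{proposition}\label{propPhi} There is a fully faithful triangulated functor $\Phi:D^b(\qgr S)\to\mathsf T$ with $\Phi\CO(k)=T_k$ for $k=-1,0,1$. On these three objects and the maps between them, $r\Phi$ is restriction to $E$.\end{proposition}
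\proof The sections $r\ell$ and $re$ have no common zero. Taking determinants and using (\ref{Npm}) gives $rT_k\cong\CN_k$ for $k=-1,0,1$.

Clearly $\RHom(T_1,T_0)=\RHom(T_1,T_{-1})=0$. Next, $\RHom(P_1,T_{-1})=0$ since $e$ spans $\Hom(P_1,P_2)$. Also $\RHom(P_0,T_{-1})=0$, since $\ell$ spans a complement to $e\,\Hom(P_0,P_1)$ in $\Hom(P_0,P_2)$. Hence
\[ \RHom(T_{-1},T_{-1})=\RHom(P_2[-1],T_{-1})=\C.\]

By Lemma~\ref{lemP} and vanishing of $H^1$ in positive degree, $r$ identifies $\RHom(T_k,T_1)$ with $\Hom(\CN_k,\CN_1)$ for $k=-1,0$. Finally, $\RHom(T_{-1},T_0)=\Hom(P_0\oplus P_1,P_1)$ has dimension 3. It injects into $\Hom(\CN_{-1},\CN_0)$ because $\Hom(rP_2,\CO_E)=0$, so this map is bijective too.

As $S$ and $B$ agree in degrees $\le2$, the object $T_{-1}\oplus T_0\oplus T_1$ has the same endomorphism algebra as the tilting object in (S2), and it has no other self-extensions. Tilting theory \cite{Kel} now gives $\Phi$. \endproof

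\subsection{From complexes to bundles}

Put $T_k=\Phi\CO(k)$ for all $k$. We must show that these complexes are equivalent to line bundles. Let $\qgr R$ be defined modulo modules of finite dimension over $K$. Sending $P(c,n)$ to $R(n)$ defines a functor $\gamma$ from $\mathsf T$ to the derived category of $\iota$-equivariant objects of $\qgr R$. Reduction modulo $z_1$ turns $\gamma$ into the generic fibre of $r$.

\begin{lemma}\label{lemgen} For all $k$ we have $rT_k\cong\CN_k$, compatibly with the action of $V$, and $\gamma T_k\cong R(k)$.\end{lemma}
\proof Let $\Psi$ be $r\Phi$ or $\gamma\Phi$. Suppose that $\Psi\CO(j)$ is concentrated in degree 0 for $j=k,k+1,k+2$, and that
\[ \Psi\CO(k)^3\xrightarrow{M}\Psi\CO(k+1)^3\xrightarrow{v}\Psi\CO(k+2)\to0\]
is exact. Splitting (\ref{kos}) into two triangles shows that $\Psi\CO(k-1)=\ker M$. There is a dual statement for cokernels. Since (\ref{kos}) is exact on $E$, the claim for $r$ follows by induction in both directions.

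For $\gamma$, the claim is clear for $k=0,1$. It holds for $k=-1$ because $\beta\ne\iota\beta$, so that $(\ell,e)$ differs from $(z_0,z_1)$ by an invertible matrix over $K$. Suppose it holds for $k,k+1,k+2$. By Hilbert's Theorem 90 we may choose the isomorphisms to be equivariant. Then
\[ M=z_0M_0+z_1\iota M_0,\qquad v=z_0v_0+z_1\iota v_0\]
for matrices $M_0,v_0$ over $K$. Up to translation and scalar factors, $M_0$ and $v_0$ are the maps in the restriction of (\ref{kos}) to the generic point of $E$. So the row $v_0$, and a column spanning $\ker M_0$, each define an embedding $E\to\PP^2$. No embedding is invariant under $x\mapsto-x$. Hence $v_0,\iota v_0$ are independent, and $M$ kills no nonzero vector of $K^3$.

By the first fact, we can change basis so that $v=(z_0,z_1,0)$. Each column of $M$ then has the form $(z_1c,-z_0c,z_0c_0+z_1c_1)^T$ with $(c,c_0,c_1)\in K^3$. By the second fact these three vectors are independent, so after another change of basis
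\[ M=\begin{pmatrix}z_1&0&0\\-z_0&0&0\\0&z_0&z_1\end{pmatrix}.\]
The Koszul complex of $z_0,z_1$ is exact in $\qgr R$. So our sequence is exact and $\ker M\cong R(k-1)$. The induction upwards is the same, with rows and columns exchanged and coefficients written on the left. \endproof

\begin{lemma}\label{lemflat} Let $X\in\mathsf T$ be such that $rX$ and $\gamma X$ have no cohomology in positive degrees. Then the underlying complex of $A$-modules has none either.\end{lemma}
\proof To $P=P(c,n)$ attach the vector bundles
\[ P^{(m)}=\bigoplus_{a+b=n+m}z_0^az_1^b\,\CO_E\big(c[(a-b)\eta]\big)\subset R_{n+m}\]
on $E$. Holomorphic maps act on them by left multiplication, so we obtain complexes $X^{(m)}$. For $m\ge0$, right multiplication by $z_1$ embeds a translate of $X^{(m)}$ in $X^{(m+1)}$, with cokernel a translate of $rX$. Applying $\iota$ gives the corresponding statement for $z_0$, with the opposite translation.

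Fix $i>0$ and let $H_m=H^i(X^{(m)})$. By the assumption on $rX$, both $z_0$ and $z_1$ map translates of $H_m$ onto $H_{m+1}$. By the assumption on $\gamma X$, the sheaf $H_m$ has finite length for large $m$. The lengths therefore stabilise, after which both maps are bijective. The support of $H_m$ is then a finite set invariant under translation by $2\eta$, so $H_m=0$.

Let $\CR=C[z_0,z_1]\subset\CA$. The smooth sections of $\oplus_mP^{(m)}$ form the projective graded $\CR$-module $\Gamma_c\tens_C\CR(n)$. So $X$ gives a bounded complex $Y$ of such modules. By the above, $H^i(Y)$ for $i>0$ has only finitely many nonzero graded pieces. It thus has a finite filtration by $C$-modules $N$ killed by $z_0,z_1$. For these,
\[ N\tens^L_\CR\CA=N\tens^L_C(C\tens^L_\CR\CA)=0,\]
because the Koszul complex of $z_0,z_1$ on $\CA$ is contractible by $z_0z_0^*+z_1z_1^*=1$. Hence $Y\tens_\CR\CA$ has no cohomology in positive degrees. Its even part of internal degree 0 is $X$. \endproof

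\begin{theorem}\label{thmB} The functor $\Phi:D^b(\qgr S)\to\mathsf H(\Omega)$ is fully faithful, $\Phi\CO=A$, and the following hold.
\begin{enumerate}
\item $\Phi$ takes vector bundles to holomorphic bundles of the same rank, and
\[ \Ext^q_{\qgr S}(M,N)=\Ext^q_{\bar\del}(\Phi M,\Phi N).\]
In particular, the $L_k=\Phi\CO(k)$ are holomorphic line bundles with $\Hom_{\bar\del}(L_i,L_j)=S_{j-i}$, and composition is the product of $S$.
\item $\Phi$ induces an isomorphism from the function field of $S$ onto the function field $F^+$ of $A$.
\end{enumerate}
\end{theorem}
\proof (1) Full faithfulness is Proposition~\ref{propPhi}. By Lemmas~\ref{lemgen} and~\ref{lemflat}, the complex of $A$-modules $T_k$ has no cohomology in positive degrees. The dual complex is built from the left modules $(\CA_{-n}\tens_C\Gamma_{-c})^+$. Its reduction modulo $z_1$ and its generic fibre are dual to $rT_k$ and $\gamma T_k$, so they too lie in degree 0. The mirror image of Lemma~\ref{lemflat} shows that the dual complex has no cohomology in positive degrees either.

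A bounded complex $X$ of finitely generated projective modules with these two properties is homotopy equivalent to $H^0(X)$, which is projective. If $X\in\mathsf T$, the truncation maps $X\leftarrow X_{\le0}\to H^0(X)$ are holomorphic with exact cones. So $X$ is isomorphic in $\mathsf H(\Omega)$ to the holomorphic bundle $H^0(X)$. This applies to $X=T_k$.

Now let $M$ be any vector bundle. By (S1), the complex of $A$-modules $\Phi M$ is homotopy equivalent both to a complex of projectives in degrees $-1,0$ and to one in degrees $0,1$. So it has the same two properties. Ranks agree on $\CO(-1),\CO,\CO(1)$, and hence everywhere by (S2).

(2) By Lemma~\ref{lemgen}, $\gamma\Phi$ gives maps $S_{j-i}=\Hom(\CO(i),\CO(j))\to R^+_{j-i}$ compatible with products. Reducing modulo $z_1$ shows that they kill nothing outside $gS$. Since $g$ is central and $R$ is a domain, they kill $g$ for all $i$ or for none. So their kernels are all zero or all given by $gS$.

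Let $W_n\subseteq R_n^+$ be the image of $\Hom(\CO(1-n),\CO(1))$. The fractions $uv^{-1}$ with $u,v\in W_n$, $v\ne0$ and $n\geq0$ form a skew field $F'\subseteq F^+$. It is isomorphic to the function field of $S$ in the first case, and to the commutative field $\C(E)$ in the second. As $F^+$ is not commutative, it suffices to show that $F'=F^+$.

Both $e$ and $\wp e$ lie in $W_1$, so $F'$ contains $K^+=\C(\wp)$. By the independence statement in the proof of Lemma~\ref{lemgen}, the image of each $\Hom(\CO(j),\CO(j+1))$ spans $R_1$ as a left $K$-space. Hence $KW_n=R_n$, and $K^+W_n=R_n^+$ by Galois descent. Thus $F'$ contains all ratios of elements of $R_n^+$. Finally, let $f\in F^+$. For large $n$, the right $K$-space $\{y\in R_n:fy\in R_n\}$ is nonzero and $\iota$-stable, so it contains an even $y\ne0$. Then $f=(fy)y^{-1}\in F'$. \endproof

\begin{corollary} For every $M\in\qgr S$, the Artin--Zhang cohomology $H^*(M)$ is the kernel of a self-adjoint operator with compact resolvent. This operator is a bounded perturbation of a twisted Dolbeault--Dirac operator on $A$.\end{corollary}
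\proof The total complex of $\Phi M\in\mathsf T$ computes $H^*(M)$. It consists of the even sections of a graded hermitian bundle on $E\times\PP^1$, with differential $Q=\bar\del+\phi$. Here $\phi$ is a finite sum of smooth bundle maps covering translations, so $\phi$ and $\phi^\dagger$ are bounded on every Sobolev space. The usual proof of the Hodge theorem therefore applies to $Q+Q^\dagger$. \endproof

\section{Jets and the obstruction on the plane itself}\label{secjet}

Now let $\Omega$ be any Dolbeault complex over any algebra $A$. We first recall 1-jets of holomorphic bundles, cf.\ \cite{BGK}. Adjoin a variable $\zeta$ of degree $-1$ with $\zeta^2=0$, which graded-commutes with forms and anticommutes with $\bar\del$. The DGA
\[ \mathsf J=\Omega^{0,\bullet}\oplus\zeta\,\Omega^{1,\bullet}\]
is a DG bimodule over $\Omega^{0,\bullet}$. The left action is by inclusion and the right action is by the homomorphism $j(\alpha)=\alpha+\zeta\del\alpha$. The functor $J=(-)\tens_{\Omega^{0,\bullet}}\mathsf J$ acts on $\mathsf H(\Omega)$ and has a natural projection $\mu:JL\to L$. In the factorisable case, $JL$ is an extension of $L$ by $L\tens_A\Omega^{1,0}$. The map $j$ is a morphism $A\to JA$ with $\mu j={\rm id}$, and the {\em jet} of a holomorphic section $f:A\to L$ is $J(f)j$.

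On the classical $\PP^2$ we have $J\CO(k)\cong\CO(k-1)^3$ for $k\ge1$, which is the Euler sequence, and this bundle is generated by jets of sections. The first property says that $\Omega^{1,0}$ is the cotangent bundle of the plane. The second says that homogeneous polynomials separate tangent vectors. Even a numerical and asymptotic form of these properties is impossible for $S$.

\begin{theorem}\label{thmC} There is no Dolbeault complex $\Omega$ with a fully faithful functor $\Phi$ from vector bundles in $\qgr S$ to $\mathsf H(\Omega)$, such that $\Phi\CO\cong A$ and, for all large $k$,
\begin{enumerate}
\item[(i)] $J\Phi\CO(k)\cong\Phi\CJ_k$ for a vector bundle $\CJ_k$ with the Hilbert polynomial of $\CO(k-1)^3$;
\item[(ii)] the jets of the sections in $S_k$ give an epimorphism $S_k\tens\CO\to\CJ_k$.
\end{enumerate}
\end{theorem}
\proof Suppose that there is one, and restrict the epimorphisms in (ii) to $E$. Since $J(uf)j=J(u)J(f)j$, their kernels form a graded left ideal of $\CO_E\tens S$. Let $\CM$ be the quotient. For large $k$, the sheaf $\CM_k=\CJ_k|_E$ is locally free by (S1), and by (S2) it has rank 3 and determinant $3[\CN_{k-1}]$. By means of $\mu$, the evaluation map $\CO_E\tens S_k\to\CN_k$ factors through $\CM_k$.

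(1) We first filter $\CM$. At the generic point of $E$, the graded pieces of $\CM[g^{-1}]$ are representations of $S[g^{-1}]_0$ of dimension at most 3 over $K$. They vanish by (S4). As $\CM$ is cyclic and torsion free in large degrees, $g^N\CM$ vanishes in large degrees for some $N$.

Each layer $g^i\CM/g^{i+1}\CM$ is a quotient of $\CO_E\tens B$, shifted by $3i$, by a left ideal that increases with $i$. By (S3) there are subschemes $Z_0\supseteq Z_1\supseteq\cdots$ of $E\times E$ with
\[ (g^i\CM/g^{i+1}\CM)_k=p_{1*}(\CO_{Z_i}\tens p_2^*\CN_{k-3i})\qquad(k\gg0).\]
The left hand side has fibres of dimension at most 3, so $Z_i$ is finite over the first factor. The factorisation of the evaluation map shows that $Z_0$ contains the diagonal $\Delta$.

Let $D_i$ be the divisorial part of $Z_i$, so that $\CO_{Z_i}\to\CO_{D_i}$ has a kernel of finite length. Then $D_0\ge D_1\ge\cdots$, and $D=\sum D_i$ has degree 3 over the first factor. Write $\Nm_{D_i}$ for the action of the correspondence $D_i$ on $\Pic(E)$. Taking determinants gives, for large $k$,
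\begin{equation}\label{det} 3[\CN_{k-1}]=\sum_i\Nm_{D_i}[\CN_{k-3i}]+\sum_i[\det p_{1*}\CO_{D_i}]+[\varepsilon],\end{equation}
where $\varepsilon$ is an effective divisor independent of $k$, coming from the finite length kernels.

(2) We next determine $D$. Comparing degrees in (\ref{det}) as $k$ grows shows that $D$ has degree 3 over the second factor. Taking second differences in $k$ and using (\ref{pic}) gives $\Nm_D\,\delta=3\delta$. A nonzero endomorphism of the elliptic curve $\Pic^0(E)$ has finite kernel, and $\delta$ has infinite order, so $\Nm_D=3$ on $\Pic^0(E)$.

Thus $D-3\Delta$ acts as zero on $\Pic^0(E)$ and has degree zero over both factors. It is therefore numerically trivial, and $D\cdot\Delta=0$. Every component of $D$ is then contracted by $(x,y)\mapsto y-x$, so it is the graph $\Delta_a$ of translation by some $a\in E$. Such graphs are disjoint or equal and have trivial normal bundles, so $\det p_{1*}\CO_{D_i}$ is trivial. Label the three components of $D$, with multiplicity, as $\Delta_{a_\alpha}\le D_{i_\alpha}$. Then (\ref{det}) becomes
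\begin{equation}\label{det2} 3[\CN_{k-1}]=\sum_{\alpha=1}^3\big([\CN_{k-3i_\alpha}]+3(k-3i_\alpha)\hat a_\alpha\big)+[\varepsilon],\qquad\hat a=[-a]-[0].\end{equation}
Its degree and its first difference in $k$ give
\begin{equation}\label{two} \deg\varepsilon=9\Big(\sum i_\alpha-1\Big),\qquad3\sum\hat a_\alpha=3\Big(\sum i_\alpha-1\Big)\delta.\end{equation}

(3) Since the $D_i$ decrease, $(i_\alpha)$ is $(0,0,0)$, $(0,1,2)$ or $(0,0,1)$. The first gives $\deg\varepsilon<0$, which is absurd. In the second, $D_0=D_1=D_2=\Delta$, so all $a_\alpha=0$ and (\ref{two}) gives $6\delta=0$.

In the third, $\varepsilon=0$, while $D_0=\Delta+\Delta_a$ and $D_1$ is $\Delta$ or $\Delta_a$. So $\sum\hat a_\alpha$ is $\hat a$ or $2\hat a$, and $a$ is a torsion point by (\ref{two}). Modulo torsion, (\ref{det2}) and (\ref{pic}) now give
\[ 0=2[\CN_k]+[\CN_{k-3}]-3[\CN_{k-1}]=\Big(2\tbinom k2+\tbinom{k-3}2-3\tbinom{k-1}2\Big)\delta=3\delta.\]
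In both remaining cases $\delta$ is torsion, a contradiction. \endproof

\end{document}
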